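# KPZ limits for Brownian particles with disordered collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider ordered Brownian particles which split each collision local time in a proportion that depends on the ranks involved. The proportions may be periodic or random, and the gaps then have no known stationary law. Under a law of large numbers for the collision parameters, with effective asymmetry $\varepsilon$, we couple the height function to a solution of the KPZ equation with an error polynomial in $\varepsilon$. This proves the weak KPZ universality conjecture for these systems, in the sense of finite-dimensional distributions. The coupling lasts polynomially longer than the time scale of the KPZ equation, so it also yields Tracy–Widom and directed landscape limits. The key step is to assign the particles masses for which all collision local times cancel.

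## 1. Introduction

One-dimensional particle systems with a small asymmetry $\varepsilon$ are expected to share a common fluctuation theory. The *weak universality conjecture* predicts that, at unit density and at times of order $\varepsilon^{-4}$, their height functions approach the Hopf–Cole solution of the Kardar–Parisi–Zhang equation
$$\partial_tH=\tfrac12\partial_x^2H+\tfrac12(\partial_xH)^2+\xi, \tag{1.1}$$
where $\xi$ is space-time white noise. At longer times one expects the Tracy–Widom laws.

Bertini & Giacomin (1997) proved the conjecture for simple exclusion [BG], using the transform of Gärtner [G]. Later work covers longer jumps [DT, Y], systems in equilibrium [GJ], smoothly interacting Brownian motions in equilibrium [DGP], and weakly nonlinear SPDEs [HQ]. In all of these, the dynamics at $\varepsilon=0$ has an explicit stationary law. Directed polymers can be treated without one, because their evolution is linear; see [AKQ], and [KQ, R] for the Tracy–Widom regime.

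For Brownian particles with asymmetric collisions and *rank-independent* parameters, Sasamoto & Spohn (2015) found a self-duality and Bethe ansatz formulas [SS]. The work closest to ours is that of Banerjee, Budhiraja & Rudzis (2026), who study the well-posedness of bi-infinite systems and their relation to the KPZ equation [BBR].

Karatzas, Pal & Shkolnikov [KPS] allow the collision parameters to depend on the ranks. To our knowledge, the weak universality conjecture has been open for such systems once they fail to be skew-symmetric. This is the problem we address.

### 1.1. The Model

Fix $q_1,\dots,q_{n-1}\in(0,1)$ and independent standard Brownian motions $B_1,\dots,B_n$. The particles $R_1\ge\dots\ge R_n$ satisfy
$$R_k(t)=R_k(0)+B_k(t)+q_k\Lambda_k(t)-(1-q_{k-1})\Lambda_{k-1}(t). \tag{1.2}$$
Here $\Lambda_0=\Lambda_n=0$, and each other $\Lambda_k$ is continuous, nondecreasing, and flat off $\{R_k=R_{k+1}\}$. There is a unique strong solution, by Section 2.1 of [KPS], which rests on [HR]. We take $R(0)$ and the $q_k$ deterministic; random data are handled by conditioning.

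Choose *masses* $m_k>0$, unique up to a common factor, such that
$$m_kq_k=m_{k+1}(1-q_k). \tag{1.3}$$
For a small parameter $\varepsilon>0$, put
$$z_0=m_1/\varepsilon,\qquad z_k=z_{k-1}+m_k,\qquad \rho_k=m_k/z_k .$$
With $N(t,y)=\#\{k:R_k(t)>y\}$, the *height function* is
$$h(t,x)=\log z_{N(t,\,x+t/\varepsilon)}+\frac x\varepsilon+\frac t{2\varepsilon^2}. \tag{1.4}$$

Our hypothesis on the collisions (Assumption 1) says that the $\rho_k$ are small and that $\sum\rho_k^2\approx\varepsilon\sum\rho_k$ over long blocks of ranks. Under it, Theorem 3 provides a solution $H$ of (1.1) such that, with high probability,
$$|h(t,x)-H(t,x)|\le(1+t)\,\varepsilon^{1/9}$$
for times $t$ up to $\varepsilon^{-1/6}$. The estimate is uniform in $n$ and requires no regularity of the initial configuration.

### 1.2. Interpretation

It is observed in [KPS] that the local times drop out of $\sum_km_kR_k$. Since colliding particles are at the same place, the local times also drop out of $\sum_km_kF(R_k)$ for every smooth $F$. Hence $e^h$ solves the heat equation up to a martingale, for *any* collision parameters. For constant $q_k$ this is the analogue of Gärtner's transform that underlies the duality of [SS].

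The quadratic variation of the martingale involves the partial sums of the $m_k^2$. As the particles keep their order, these sums are a deterministic function of the partial sums of the $m_k$. This is why no information on stationary laws is needed.

In (1.4) the particle density is of order $\varepsilon^{-2}$. After Brownian rescaling to unit density, time $t$ becomes $\mathsf t=\varepsilon^{-4}t$. Thus $\varepsilon=\mathsf t^{-1/4}$ gives the KPZ equation, and we obtain Tracy–Widom limits for $\varepsilon=\mathsf t^{-a}$ with $6/25<a<1/4$. We do not treat fixed asymmetry, nor rank-dependent drifts or dispersions.

### 1.3. Two Kinds of Disorder

In both examples, $n=\lceil\varepsilon^{-5}\rceil$.

**Example 1 (independent collision parameters).** The odds $\omega_k=q_k/(1-q_k)$ are i.i.d., with
$$\mathbb E\,\omega_k=1+\varepsilon,\qquad|\omega_k-1|\le C_0\sqrt\varepsilon,\qquad\mathbb E\log\omega_k\ge c_0\varepsilon$$
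for constants $c_0,C_0>0$. The disorder may be much larger than the mean asymmetry.

**Example 2 (disorder of order one).** Let $\zeta_k$ be i.i.d. with a fixed law, compactly supported in $(0,\infty)$. Take
$$m_k\propto e^{\alpha\varepsilon k}\zeta_k,\qquad\alpha=(\mathbb E\zeta_1)^2/\,\mathbb E\zeta_1^2 .$$
Then $q_k\to\zeta_{k+1}/(\zeta_k+\zeta_{k+1})$ as $\varepsilon\downarrow0$, so individual collisions stay strongly asymmetric. Periodic sequences $\zeta_k$ are also allowed, with $\mathbb E$ the average over a period.

For (1.2), the skew-symmetry condition of Harrison & Williams [HW] says that all the $q_k$ are equal. For nonconstant $\zeta_k$ it fails in Example 2 even at $\varepsilon=0$.

### 1.4. Outline

Section 2 derives the equation for $e^h$ and builds a white noise from the particles. Section 3 states and proves the coupling theorem and the scaling limits. Section 4 verifies the hypotheses in the two examples.

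Throughout, $\varepsilon$ is sufficiently small, and
$$v=\varepsilon^{-1},\qquad A=(\log v)^3,\qquad K=\varepsilon^{-1/5},\qquad \ell=\varepsilon^{1/2}.$$
We write $p_t$ for the centered Gaussian density of variance $t$, $P_t$ for convolution with $p_t$, and $\|\cdot\|$ for the norm of $L^2(\mathbb P)$. The positive constants $c,C$ are universal up to the end of Section 3.4.

## 2. Analysis of the mass field

Set $Y_k(t)=R_k(t)-vt$ and $\mathfrak e(t,x)=\exp(vx+v^2t/2)$. Then
$$Z(t,x):=e^{h(t,x)}=\mathfrak e(t,x)V(t,x),\qquad V(t,x)=z_0+\sum_km_k\mathbf 1_{\{Y_k(t)>x\}}.$$
In particular,
$$x\mapsto e^{-vx}Z(t,x)\quad\text{is nonincreasing.} \tag{2.1}$$
We write $Z_0=Z(0,\cdot)$, and define
$$\mu_k(t)=m_k\,\mathfrak e(t,Y_k(t)),\qquad\gamma_t=\sum_k\mu_k(t)^2\,\delta_{Y_k(t)} .$$

### 2.1. Cancellation of the local times

**Lemma 1.** *Let $\varphi$ be a Gaussian density, or a bounded function with compact support. For $0\le s\le t$,*
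$$\langle Z(t),\varphi\rangle=\langle Z(s),P_{t-s}\varphi\rangle+\sum_k\int_s^t(P_{t-r}\varphi)(Y_k(r))\,\mu_k(r)\,dB_k(r), \tag{2.2}$$
*with bounded integrands. In particular, $\mathbb EZ(t,\cdot)=P_tZ_0$ almost everywhere.*

**Proof.** Define $\psi$ by $\psi(r,y+vr)=\mathfrak e(r,y)P_{t-r}\varphi(y)$. Completing the square gives $\psi(r,\cdot)=P_{t-r}\psi(t,\cdot)$. So $\psi$ is bounded, its spatial integral is constant, and $F(r,y)=\int_{-\infty}^y\psi(r,\cdot)$ solves the backward heat equation for $r<t$. We have
$$\langle Z(r),P_{t-r}\varphi\rangle=z_0\int\psi(r,y)\,dy+\sum_km_kF(r,R_k(r)).$$
In Itô's formula for the right side, the coefficient of $d\Lambda_k$ is
$$m_kq_k\,\psi(r,R_k)-m_{k+1}(1-q_k)\,\psi(r,R_{k+1}).$$
By (1.3), it vanishes on the support of $d\Lambda_k$. Only the stochastic integrals remain, and letting $r\uparrow t$ gives (2.2). $\square$

### 2.2. The quadratic variation

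**Assumption 1.**

(i) $\rho_k\le A\varepsilon$ for all $k$.

(ii) For every interval $J\subset[\log z_0,\log z_n]$ of length $|J|\le\varepsilon^{-1/2}$,
$$\Big|\sum_{k\ge1:\ \log z_k\in J}\rho_k^2-\varepsilon|J|\Big|\le\varepsilon^{5/8}.$$

This assumption is in force until Section 4.

**Lemma 2.** *The following hold at each time, which we omit from the notation.*

(a) *For all $y$, we have $\gamma((y,y+\varepsilon])\le CA\varepsilon Z(y)^2$.*

(b) *Let $y\in I=(b,b+\ell]$, and let $O\ge0$ be given by $O^2=\ell^{-1}\int_I(Z(y')-Z(y))^2dy'$. Then*
$$\big|\sqrt{\gamma(I)/\ell}-Z(y)\big|\le C\varepsilon^{1/8}Z(y)+CA\,O+CA^{1/2}\varepsilon^{1/4}\big(Z(b)+Z(b+\ell)\big).$$

**Proof.** Define a continuous function $G$ on $[0,\infty)$ by $G(0)=0$, $G'=m_k$ on $(z_{k-1},z_k)$, and $G'(z)=\varepsilon z$ outside $[z_0,z_n]$. Then $G(z_k)-G(z_{k-1})=m_k^2$, so that $\gamma=-\mathfrak e^2\,dG(V)$ as measures on $\mathbb R$. By (i), $G'(z)\le2A\varepsilon z$. Therefore
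$$|G(z)-G(z')|\le A\varepsilon|z^2-z'^2|. \tag{2.3}$$
Since $\gamma((y,y+\varepsilon])\le e^2\,\mathfrak e(y)^2G(V(y))$, part (a) follows.

For (b), put $\Gamma(\lambda)=2vG(e^\lambda)e^{-2\lambda}\in[0,2A]$. Then $\Gamma=vG'(e^\lambda)e^{-\lambda}-\Gamma'/2$. The integral of $G'(e^\lambda)e^{-\lambda}$ over $(\log z_{k-1},\log z_k)$ is $\rho_k^2/(1-\rho_k)$, and outside $[\log z_0,\log z_n]$ this function equals $\varepsilon$. Assumption 1 thus gives
$$\frac1{|J|}\int_J\Gamma=1+O(\varepsilon^{1/8})\qquad\text{for every interval }J\subset\mathbb R\text{ with }|J|=\varepsilon^{-1/2}. \tag{2.4}$$

Integration by parts yields
$$\gamma(I)=-\big[\mathfrak e^2G(V)\big]_b^{b+\ell}+\int_I2v\,\mathfrak e(y')^2\,G\big(Z(y')/\mathfrak e(y')\big)\,dy'.$$
Replace $Z(y')$ by $Z(y)$ in the integrand. By (2.3), this changes it by at most $2A|Z(y')^2-Z(y)^2|$. The new integrand is $Z(y)^2\,\Gamma(\log Z(y)-\log\mathfrak e(y'))$, and the argument of $\Gamma$ runs over an interval of length $v\ell=\varepsilon^{-1/2}$. By (2.4),
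$$\Big|\frac{\gamma(I)}\ell-Z(y)^2\Big|\le Z(y)\big(C\varepsilon^{1/8}Z(y)+4A\,O\big)+2A\,O^2+\frac{A\varepsilon}\ell\big(Z(b)^2+Z(b+\ell)^2\big).$$
For nonnegative numbers, $|a^2-z^2|\le zd_1+d_2^2$ implies $|a-z|\le d_1+d_2$. This proves (b). $\square$

### 2.3. A white noise built from the particles

Partition $\mathbb R$ into cells $I=(i\ell,(i+1)\ell]$, $i\in\mathbb Z$. Let $\Pi$ be the orthogonal projection of $L^2(\mathbb R)$ onto the functions that are constant on cells. Adjoin an independent space-time white noise $\xi'$, and let $(\mathcal F_t)$ be the filtration of $(B,\xi')$. For each cell, set
$$d\beta_I(t)=\mathbf 1_{\{\gamma_t(I)>0\}}\,\gamma_t(I)^{-1/2}\!\!\sum_{k:\,Y_k(t)\in I}\!\!\mu_k(t)\,dB_k(t)+\mathbf 1_{\{\gamma_t(I)=0\}}\,\ell^{-1/2}\,\xi'(dt\times I).$$
For $\varphi\in L^2(\mathbb R)$, define
$$\xi_t(\varphi)=\sum_I\ell^{-1/2}\langle\varphi,\mathbf 1_I\rangle\,\beta_I(t)+\xi'_t(\varphi-\Pi\varphi).$$
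These are continuous martingales, and the bracket of $\xi(\varphi)$ and $\xi(\tilde\varphi)$ is $t\langle\varphi,\tilde\varphi\rangle$. By Lévy's theorem, $\xi$ is an $(\mathcal F_t)$-white noise.

Put $a(t,y)=\sqrt{\gamma_t(I)/\ell}$ for $y\in I$. If $f(r,\cdot)$ is constant on cells, the construction gives
$$\sum_k\int f(r,Y_k(r))\,\mu_k(r)\,dB_k(r)=\iint f(r,y)\,a(r,y)\,\xi(dr,dy). \tag{2.5}$$

## 3. Scaling limits of the height function

### 3.1. The limit theorems

The Hopf–Cole solution of (1.1) started from $h(0,\cdot)$ is $H=\log\mathcal Z$, where
$$\mathcal Z(t,x)=P_tZ_0(x)+\int_0^t\!\!\int p_{t-r}(x-y)\,\mathcal Z(r,y)\,\xi(dr,dy). \tag{3.1}$$
From now on, $\xi$ is the noise of Section 2.3.

**Theorem 3.** *There is a universal $\varepsilon_0>0$ such that the following holds for $\varepsilon\le\varepsilon_0$. Suppose that Assumption 1 holds, and that*
$$z_0\le\exp(-\varepsilon^{-3}),\qquad Z_0(y)\le z_0e^{vy}+e^{K+A|y|}\quad(y\in\mathbb R). \tag{3.2}$$
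*If $\varepsilon^{1/4}\le t\le\varepsilon^{-1/6}$, $|x|\le\varepsilon^{-1/6}$ and $P_tZ_0(x)\ge e^{-K}$, then*
$$\mathbb P\big(|h(t,x)-H(t,x)|>(1+t)\,\varepsilon^{1/9}\big)\le\varepsilon^{1/100}.$$

Consider next a family of systems satisfying Assumption 1 and (3.2), with $\varepsilon\downarrow0$, and with initial data of one of two types.

- **(W)** All particles start at the origin, and the masses are normalized by $z_n=v$. Let $H^*$ be the narrow wedge solution of (1.1), that is, $e^{H^*(0,\cdot)}=\delta_0$.
- **(F)** There are continuous functions $f_\varepsilon$ with $|f_\varepsilon(y)|\le C_1(\varepsilon^{-1/6}+|y|)$ for a fixed $C_1$, such that $\sup_{|y|\le\varepsilon^{-1/2}}|h(0,y)-f_\varepsilon(y)|\to0$. Let $H^*$ be the solution of (1.1) started from $f_\varepsilon$.

**Corollary 4.** *Let $1\le T=T_\varepsilon=o(\varepsilon^{-1/6})$. In both cases, for fixed $t>0$ and bounded $x=x_\varepsilon$,*
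$$T^{-1/3}\,(h-H^*)(Tt,T^{2/3}x)\to0\quad\text{in probability.} \tag{3.3}$$
*Consequently:*

(a) *In case* (W), *and in case* (F) *with $f_\varepsilon=f$ fixed, the finite-dimensional distributions of $h$ on $(0,\infty)\times\mathbb R$ converge to those of $H^*$.*

(b) *In case* (W) *with $T\to\infty$, the finite-dimensional distributions of*
$$(2/T)^{1/3}\big(h(Tt,\,2^{1/3}T^{2/3}x)+Tt/24\big)$$
*converge to those of $\mathcal L(0,0;x,t)$, where $\mathcal L$ is the directed landscape.*

(c) *In case* (W) *with $T\to\infty$, let the rank $k$ satisfy $\log z_k=-T/(2\varepsilon^2)-T/24+O(1)$. Then*
$$\frac{R_k(T)-T/\varepsilon}{\varepsilon\,(T/2)^{1/3}}$$
*converges in law to the GUE Tracy–Widom distribution.*

In case (F), (3.3) likewise transfers to $h$ the convergence of (1.1) to the KPZ fixed point [QS, V].

We use the following known facts about (3.1); see [AJRS], and [MF] for negative moments. There is a positive, continuous Green's function $\mathcal G(r,y;t,x)$, $r<t$, which depends only on the noise in $[r,t]$. It satisfies the Chapman–Kolmogorov equation, and it represents the solutions whose initial data grow at most exponentially. The ratio $\bar{\mathcal G}=\mathcal G(r,y;t,x)/p_{t-r}(x-y)$ has mean one, and its law as a field is invariant under shears of space-time. For each real $p$, the moment $\mathbb E\,\bar{\mathcal G}^{\,p}$ is bounded uniformly in $x$, $y$ and $0<t-r\le1$.

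Let $X$ be the integral of $\mathcal G(r,\cdot\,;t,\cdot)$ against a deterministic positive measure, with $0<\mathbb EX<\infty$. Then $X/\mathbb EX$ is an average of products of $\lceil t-r\rceil$ independent values of $\bar{\mathcal G}$, each over a time interval of length at most one. By Jensen's inequality,
$$\mathbb E\big[(\mathbb EX/X)^6\big]\le C^{\,1+t-r}. \tag{3.4}$$

### 3.2. Heat kernel estimates

Put
$$\tau=\varepsilon^{1/2},\qquad\eta=\varepsilon^{1/4},\qquad\theta=1+\eta,\qquad s_0=A^{-3},$$
and let $\chi(x)=ve^{-2v|x|}$ and $\tilde\chi(x)=ve^{-3v|x|/2}$. We measure errors against the functions
$$u(t,\cdot)=P_t(\chi*Z_0),\qquad\bar u(t,\cdot)=P_{\theta t}(\chi*Z_0).$$
They are finite, because $Z_0(x)\le z_ne^{vx}$. By (2.1), $Z_0\le3\,\chi*Z_0$, so $P_tZ_0\le3u(t,\cdot)\le6\bar u(t,\cdot)$. Moreover, $\log u(t,\cdot)$ is $2v$-Lipschitz. Hence
$$u(t',x')\le Ce^{2v|x-x'|}\,u(t,x)\qquad\text{if }|t-t'|\le\varepsilon^2. \tag{3.5}$$

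**Lemma 5.**

(a) *For $r\ge\tau$ and $|b|\le2\ell$, we have $|p_r(x+b)-p_r(x)|\le C\varepsilon^{1/8}p_{\theta r}(x)$. In particular, $u(r,x+b)\le C\bar u(r,x)$.*

(b) *For $0<r<t$, with $\kappa(r,t)=r^{-1/2}+(t-r)^{-1/2}$,*
$$\int p_{t-r}(x-y)^2\,u(r,y)^2\,dy\le\kappa(r,t)\,u(t,x)^2 .$$
*The same holds with $p_{\theta(t-r)}$ and $\bar u$ in place of $p_{t-r}$ and $u$.*

(c) *For $s\ge\tau$, we have $p_{\theta s}*\chi\le Cp_s+Ce^{-c/\eta}\,p_{2s}*\tilde\chi$.*

**Proof.** (a) Let $\theta'=1+\eta/2$. Then $|p_r'|\le C(\eta r)^{-1/2}p_{\theta'r}$, and $p_{\theta'r}(x+b)\le Ce^{b^2/(\eta r)}p_{\theta r}(x)$. It remains to note that $\ell(\eta\tau)^{-1/2}=\varepsilon^{1/8}$.

(b) The product $p_{t-r}(x-y)p_r(y-y_0)$ equals $p_t(x-y_0)$ times a Gaussian density in $y$ of variance $r(t-r)/t$. The squared $L^2$ norm of this density is at most $\kappa(r,t)$. Apply Minkowski's inequality to the integral over $y_0$.

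(c) Distinguishing $x^2\le s/\eta$ from $x^2>s/\eta$, we get $p_{\theta s}\le Cp_s+Ce^{-c/\eta}p_{2s}$. It therefore suffices to bound $p_s*\chi$.

If $|x|\le sv$, then $p_s(x-b)\le e^{v|b|}p_s(x)$, so $p_s*\chi(x)\le2p_s(x)$. Suppose that $|x|>sv$. For $|b|\le|x|/2$ we have $p_s(x-b)\le\sqrt2\,e^{-sv^2/16}p_{2s}(x-b)$, and for $|b|>|x|/2$ we have $\chi(b)\le e^{-sv^2/4}\tilde\chi(b)$. Since $sv^2\ge1/\eta$, the claim follows. $\square$

### 3.3. Short time intervals

The next estimate holds for *every* initial configuration. This is what allows us to iterate it.

**Proposition 6.** *For $2\tau\le t\le s_0$ and all $x$,*
$$\|Z(t,x)-\mathcal Z(t,x)\|\le CA^{3/2}\varepsilon^{1/8}\,\bar u(t,x).$$

We prepare the proof with two lemmas.

**Lemma 7.** *For $r\le s_0$, $w\ge\varepsilon^2$ and all $x$, we have $\|Z(r,x)\|\le Cu(r,x)$ and*
$$\mathbb E\int p_w(x-y)^2\,\gamma_r(dy)\le CA\int p_w(x-y)^2\,u(r,y)^2\,dy. \tag{3.6}$$

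**Proof.** Let $S$ be the supremum of $\|Z(r,x)\|/u(r,x)$ over $r\le s_0$ and $x\in\mathbb R$. It is finite, since $Z\le z_n\mathfrak e$ and $u\ge z_0\mathfrak e/3$. For $f\ge0$,
$$\varepsilon\int f\,d\gamma_r=\int dy\int_{(y,y+\varepsilon]}f\,d\gamma_r,$$
so Lemma 2(a) gives
$$\mathbb E\int f\,d\gamma_r\le CAS^2\int u(r,y)^2\sup_{[y,y+\varepsilon]}f\;dy. \tag{3.7}$$
For $f=p_w(x-\cdot)^2$ with $w\ge\varepsilon^2$, the supremum is at most $C(f(y)+f(y+\varepsilon))$. By (3.5), we obtain (3.6) with an extra factor $S^2$.

By (2.1), $Z(t,x)\le C\langle Z(t),p_{\varepsilon^2}(x-\cdot)\rangle$. Lemma 1, Lemma 5(b) and (3.5) now give, for $t\le s_0$,
$$\|Z(t,x)\|^2\le C\Big(1+AS^2\int_0^t\kappa(r,t+\varepsilon^2)\,dr\Big)u(t,x)^2 .$$
Thus $S^2\le C+CA\sqrt{s_0}\,S^2$. Since $A\sqrt{s_0}\to0$, we conclude that $S\le C$. $\square$

For $t\ge\tau$, define $\tilde Z(t,\cdot)=P_\tau Z(t-\tau,\cdot)$.

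**Lemma 8.** *For $\tau\le t\le s_0$ and $|y-x|\le\ell$,*
$$\|Z(t,y)-\tilde Z(t,x)\|\le CA^{1/2}\varepsilon^{1/8}\,\bar u(t,x), \tag{3.8}$$
$$\|a(t,x)-Z(t,x)\|\le CA^{3/2}\varepsilon^{1/8}\,\bar u(t,x). \tag{3.9}$$

**Proof.** Let $\varphi_+$ and $\varphi_-$ be the uniform densities on $[y,y+\varepsilon^2]$ and $[y-\varepsilon^2,y]$. By (2.1),
$$e^{-\varepsilon}\langle Z(t),\varphi_+\rangle\le Z(t,y)\le e^{\varepsilon}\langle Z(t),\varphi_-\rangle.$$
As $\|\tilde Z(t,x)\|\le Cu(t,x)$, it suffices to prove (3.8) with $Z(t,y)$ replaced by $\langle Z(t),\varphi\rangle$, for $\varphi=\varphi_\pm$. By Lemma 1,
$$\langle Z(t),\varphi\rangle=\langle\tilde Z(t),\varphi\rangle+Q,\qquad\|Q\|^2=\int_0^\tau\mathbb E\int(P_w\varphi)^2\,d\gamma_{t-w}\;dw .$$
Lemmas 5(a) and 7 show that $\|\langle\tilde Z(t),\varphi\rangle-\tilde Z(t,x)\|\le C\varepsilon^{1/8}\bar u(t,x)$.

We split $\|Q\|^2$ at $w=\varepsilon^2$. For $w\ge\varepsilon^2$, Jensen's inequality, (3.6), Lemma 5(b) and (3.5) bound the integrand by $CA\,\kappa(t-w,t)\,u(t,y)^2$. This range contributes at most $CA\sqrt\tau\,u(t,y)^2$.

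For $w<\varepsilon^2$, we use
$$P_w\varphi(y')\le C(w+\varepsilon^4)^{-1/2}\,e^{-3v|y'-y|}.$$
For $|y'-y|\le2\varepsilon$ this follows from $P_w\varphi\le\min(w^{-1/2},\varepsilon^{-2})$, and otherwise from $P_w\varphi(y')\le p_w(|y'-y|/2)$. By (3.7) and (3.5), the integrand is then at most $CA\varepsilon(w+\varepsilon^4)^{-1}u(t,y)^2$. This range contributes at most $CA\varepsilon(\log v)\,u(t,y)^2$. Since $u(t,y)\le C\bar u(t,x)$, we have proved (3.8).

By (3.8), $\|Z(t,y)-Z(t,x)\|\le CA^{1/2}\varepsilon^{1/8}\bar u(t,x)$ for all $y$ in the cell of $x$. Taking norms in Lemma 2(b), and using Lemmas 5(a) and 7 for the endpoint terms, gives (3.9). $\square$

**Proof of Proposition 6.** Let $f(r,y)=p_{t-r}(x-y)$, and let $\bar f(r,y)$ be its value at the right endpoint of the cell of $y$. By Lemma 5(a), for $r\le t-\tau$,
$$|f-\bar f|\le C\varepsilon^{1/8}p_{\theta(t-r)}(x-y),\qquad\bar f\le Cp_{\theta(t-r)}(x-y).$$
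Consider the defect of $Z$ in equation (3.1),
$$\Delta=Z(t,x)-P_tZ_0(x)-\int_0^t\!\!\int fZ\,d\xi .$$
Apply (2.2) to $\tilde Z(t,x)$ and (2.5) to $\bar f$. This gives $\Delta=\Delta_1+\Delta_2+\Delta_3+\Delta_4$, where
$$\begin{aligned}
\Delta_1&=Z(t,x)-\tilde Z(t,x),\\
\Delta_2&=\sum_k\int_0^\tau f(r,Y_k)\,\mu_k\,dB_k-\int_{[0,\tau]\cup[t-\tau,t]}\int fZ\,d\xi,\\
\Delta_3&=\sum_k\int_\tau^{t-\tau}(f-\bar f)(r,Y_k)\,\mu_k\,dB_k,\\
\Delta_4&=\int_\tau^{t-\tau}\!\!\int\big[\bar f\,(a-Z)+(\bar f-f)Z\big]\,d\xi .
\end{aligned}$$
The first term is bounded by (3.8). For the others, use Itô's isometry, Lemma 7, (3.9) and Lemma 5(b). Their second moments are at most $\bar u(t,x)^2$ times $CA\sqrt\tau$, $CA\varepsilon^{1/4}$ and $CA^3\varepsilon^{1/4}$, respectively. Hence $\|\Delta\|^2\le CA^3\varepsilon^{1/4}\bar u(t,x)^2$.

Let $\Phi(t)=\sup_x\|Z(t,x)-\mathcal Z(t,x)\|^2/\bar u(t,x)^2$. By Lemma 7 and the moment bounds for $\bar{\mathcal G}$, we have $\Phi\le C$ on $[0,s_0]$. Since $(Z-\mathcal Z)(t,x)=\Delta+\iint f\,(Z-\mathcal Z)\,d\xi$, we obtain for $2\tau\le t\le s_0$
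$$\Phi(t)\le CA^3\varepsilon^{1/4}+C\int_0^t\kappa(r,t)\Phi(r)\,dr\le CA^3\varepsilon^{1/4}+C\sqrt\tau+C\sqrt{s_0}\sup_{[2\tau,s_0]}\Phi .$$
Take the supremum over $t$ and absorb the last term. $\square$

### 3.4. Long time intervals

We replace the particle dynamics by (3.1) one time block at a time, in the manner of Lindeberg's method. Replacement arguments of a different kind are used for polymers in [KQ, R].

**Proof of Theorem 3. Step 1.** Let $M=\lceil t/s_0\rceil$, $s=t/M$ and $t_j=js$. Then $2\tau\le s\le s_0$ and $M\le A^3t+1\le K$. Define
$$W_j=\int Z(t_j,y)\,\mathcal G(t_j,y;t,x)\,dy\quad(0\le j<M),\qquad W_M=Z(t,x).$$
Thus $h(t,x)-H(t,x)=\log(W_M/W_0)$.

Let $\pi_j(dy)=\mathcal G(t_{j+1},y;t,x)\,dy$ for $j<M-1$, and $\pi_{M-1}=\delta_x$. Let $\mathcal Z_j$ be the value at time $t_{j+1}$ of the solution of the stochastic heat equation started from $Z(t_j,\cdot)$ at time $t_j$. Then
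$$W_{j+1}=\int Z(t_{j+1},\cdot)\,d\pi_j,\qquad W_j=\int\mathcal Z_j\,d\pi_j,$$
and $\pi_j$ is independent of $\mathcal F_{t_{j+1}}$. Put $\mathcal A_j=\mathcal F_{t_j}\vee\sigma(\pi_j)$ and
$$U_j=\int P_sZ(t_j,\cdot)\,d\pi_j=\mathbb E[W_j\mid\mathcal A_j],\qquad U_j'=\int P_{2s}\big(\tilde\chi*Z(t_j,\cdot)\big)\,d\pi_j .$$

**Step 2.** Given $\mathcal F_{t_j}$, the field $Z(t_j+\cdot,\cdot)$ is a constant multiple of the field of the system restarted from $Y(t_j)$. The construction of $\xi$ commutes with this restart. Proposition 6, Lemma 5(c) and Minkowski's inequality therefore give
$$\mathbb E\big[(W_{j+1}-W_j)^2\mid\mathcal A_j\big]^{1/2}\le CA^{3/2}\varepsilon^{1/8}\big(U_j+e^{-c/\eta}U_j'\big).$$
By (3.4), $\mathbb E[(U_j/W_j)^6\mid\mathcal A_j]\le C$. Define
$$E_j=\{e^{-c/\eta}U_j'\le U_j\}\in\mathcal A_j,\qquad D_j=|W_{j+1}/W_j-1|\,\mathbf 1_{E_j}.$$
Hölder's inequality, with $\frac12+\frac16=\frac23$, yields
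$$\mathbb E\big[D_j^{3/2}\big]^{2/3}\le CA^{3/2}\varepsilon^{1/8}. \tag{3.10}$$

**Step 3.** By independence, Lemma 1 and (3.2),
$$\mathbb EU_j'=P_{t+s}(\tilde\chi*Z_0)(x)\le Cz_0\,e^{v|x|+v^2(t+1)/2}+Ce^{K+A|x|+A^2(t+1)/2}\le e^{2K}.$$
Let $\Omega_0$ be the event that $W_0\ge e^{-2K}$ and that, for all $j<M$,
$$W_j\le e^KU_j,\qquad U_j'\le e^{3K},\qquad D_j\le\tfrac12 .$$
Recall that $\mathbb EW_0=P_tZ_0(x)\ge e^{-K}$. Markov's inequality, (3.4) and (3.10) give
$$\mathbb P(\Omega_0^c)\le C^{1+t}e^{-6K}+2Me^{-K}+CM\big(A^{3/2}\varepsilon^{1/8}\big)^{3/2}\le CA^6\varepsilon^{1/48}.$$

On $\Omega_0$ all the events $E_j$ occur, by induction on $j$. Indeed, if $E_0,\dots,E_{j-1}$ occur, then $W_j\ge2^{-j}W_0\ge e^{-3K}$. Since $1/\eta\gg K$, it follows that $U_j\ge e^{-4K}\ge e^{-c/\eta}U_j'$.

**Step 4.** On $\Omega_0$ we therefore have $|\log(W_M/W_0)|\le2\sum_jD_j$. By (3.10), the expectation of this sum is at most $CA^5(1+t)\varepsilon^{1/8}$. The probability in the theorem is thus at most $CA^5\varepsilon^{1/72}+CA^6\varepsilon^{1/48}$, which is below $\varepsilon^{1/100}$ for small $\varepsilon$. $\square$

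### 3.5. Identification of the limits

**Proof of Corollary 4.** Write $(t',x')=(Tt,T^{2/3}x)$, and let $\mathcal Z$ and $\mathcal Z^*$ denote $e^H$ and $e^{H^*}$ at this point. In both cases, $\mathbb E\mathcal Z$ and $\mathbb E\mathcal Z^*$ exceed $e^{-K}$ for small $\varepsilon$. So Theorem 3 applies, and its error $(1+t')\varepsilon^{1/9}$ is $o(T^{1/3})$. To prove (3.3), it suffices to show that $\mathcal Z/\mathcal Z^*\to1$ in probability.

By (3.4), $\mathcal Z^*\ge e^{-2K}$ with probability tending to one. We may therefore discard any contribution whose expectation is at most $C\exp(-c\varepsilon^{-1/2})$.

In case (F), the growth bounds allow us to discard the initial data on $\{|y|>\varepsilon^{-1/2}\}$. On the remaining set the ratio of the two initial data tends uniformly to one, and $\mathcal G$ is positive.

In case (W), we have $Z_0(y)=ve^{vy}\mathbf 1_{\{y<0\}}+z_0e^{vy}\mathbf 1_{\{y\ge0\}}$. Put $r=\min(1,t/2)$ and $\pi(dy')=\mathcal G(r,y';t',x')\,dy'$. Then
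$$\mathcal Z=\iint Z_0(y)\,\mathcal G(0,y;r,y')\,dy\,\pi(dy'),\qquad\mathcal Z^*=\int\mathcal G(0,0;r,y')\,\pi(dy').$$
We may restrict these integrals to $-\sqrt\varepsilon\le y\le0$ and $|y'|\le\varepsilon^{-1/4}$. There, the mass of $Z_0$ tends to one, and $p_r(y'-y)/p_r(y')\to1$ uniformly.

By shear invariance, $\|\bar{\mathcal G}(0,y;r,y')-\bar{\mathcal G}(0,0;r,y')\|$ does not depend on $y'$. By continuity and the moment bounds, it tends to zero with $y$. Hence, given $\pi$, the $L^2$ norm of the difference of the two restricted integrals is $o(1)$ times the conditional mean of the second. By (3.4), their ratio tends to one in probability. This proves (3.3).

Part (a) is (3.3) with $T=1$. Part (b) follows from (3.3) and the theorem of Wu [W], which gives the same convergence for $H^*$.

For (c), put $x=\varepsilon(T/2)^{1/3}\lambda$ with $\lambda\in\mathbb R$. By (1.4),
$$\{R_k(T)\le T/\varepsilon+x\}=\Big\{h(T,x)<\log z_k+\frac x\varepsilon+\frac T{2\varepsilon^2}\Big\}.$$
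The threshold equals $-T/24+(T/2)^{1/3}\lambda+O(1)$. The variable $H^*(T,x)+x^2/(2T)$ has the law of $H^*(T,0)$. By Amir, Corwin & Quastel [ACQ], $(2/T)^{1/3}(H^*(T,0)+T/24)$ converges to the GUE Tracy–Widom law. Together with (3.3), this proves (c). $\square$

## 4. Random collision parameters

**Proposition 9.** *In Examples 1 and 2, with probability tending to one as $\varepsilon\downarrow0$, Assumption 1 holds and $\log(z_n/z_0)\ge2\varepsilon^{-3}$.*

The last bound gives (3.2) in case (W). It also allows flat initial data: normalize $z_0=\exp(-\varepsilon^{-3})$ and set $R_k(0)=-\varepsilon\log z_k$, which is case (F) with $f=0$. Thus Corollary 4 applies to both examples, conditionally on the disorder.

**Proof.** Constants may now depend on the data of the example. Note that $\log(z_k/z_{k-1})=-\log(1-\rho_k)$. Hence, once (i) is known, every interval $J$ as in (ii) satisfies
$$\sum_{\log z_k\in J}\rho_k=|J|+O(A\varepsilon^{1/2}),\qquad\sum_{\log z_k\in J}\rho_k^2\le2A\varepsilon^{1/2}. \tag{4.1}$$
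For (ii), it then suffices to show that $\sum_{\log z_k\in J}(\rho_k^2-\varepsilon\rho_k)=O(\varepsilon^{2/3})$, uniformly in $J$.

*Example 1.* We have $m_{k+1}=\omega_km_k$, with $|\log\omega_k|\le C\sqrt\varepsilon$ and $c_0\varepsilon\le\mathbb E\log\omega_k\le\varepsilon$. Let $d=\lfloor v/(\log v)^2\rfloor$. By Hoeffding's inequality and a union bound, with probability tending to one,
$$\log(m_n/m_1)\ge c\varepsilon^{-4},\qquad|\log(m_j/m_k)|\le1\ \text{ whenever }|j-k|\le d .$$
The first inequality gives the bound on $z_n/z_0$. The second gives $z_k\ge d\,m_k/e$ for $k>d$, and $z_k\ge z_0\ge v\,m_k/e$ for $k\le d$. This proves (i).

From $\rho_{k+1}/(1-\rho_{k+1})=m_{k+1}/z_k=\omega_k\rho_k$, we obtain
$$\frac{\rho_{k+1}^2}{1-\rho_{k+1}}=\varepsilon\rho_k+(\rho_k-\rho_{k+1})+(\omega_k-1-\varepsilon)\rho_k. \tag{4.2}$$
Since $\rho_k$ depends only on $\omega_1,\dots,\omega_{k-1}$, the last term is a martingale difference, bounded by $C\sqrt\varepsilon\,\rho_k$.

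Fix a starting index. By the Azuma–Hoeffding inequality with predictable bounds, the probability that the sum of these differences exceeds $\varepsilon^{2/3}$ in absolute value, while the sum of the $\rho_k^2$ is at most $2A\varepsilon^{1/2}$, is at most $2\exp(-c\varepsilon^{-1/6}/A)$. Take a union bound over the starting indices, sum (4.2), and use (4.1). This proves (ii).

*Example 2.* Normalize $m_k=e^{\alpha\varepsilon k}\zeta_k$. The bound on $z_n/z_0$ is immediate. Also $c\varepsilon\le\rho_k\le C\varepsilon$ for all $k$, which gives (i) and shows that each $J$ involves at most $C\varepsilon^{-3/2}$ indices.

By Hoeffding's inequality, the following two statements hold with probability tending to one. In the periodic case they hold deterministically.

- For all $k\ge A/\varepsilon$, we have $z_k=e^{\alpha\varepsilon k}\,\dfrac{\mathbb E\zeta_1}{\alpha\varepsilon}\,\big(1+O(\varepsilon^{1/3})\big)$.
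- Over every block of at most $C\varepsilon^{-3/2}$ consecutive indices, the centered variables $\zeta_k^2-\zeta_k\,\mathbb E\zeta_1/\alpha$ have sum $O(\varepsilon^{-1})$.

By the first statement, for $k\ge A/\varepsilon$,
$$\rho_k^2-\varepsilon\rho_k=\Big(\frac{\alpha\varepsilon}{\mathbb E\zeta_1}\Big)^2\Big(\zeta_k^2-\frac{\mathbb E\zeta_1}\alpha\,\zeta_k\Big)+O(\varepsilon^{7/3}).$$
The indices $k<A/\varepsilon$ contribute $O(A\varepsilon)$ in total. By the second statement, the sum over $\log z_k\in J$ is therefore $O(\varepsilon^{5/6})$, which proves (ii). $\square$

**Remark.** In Example 2, the proof shows that $\log z_k=\alpha\varepsilon k+\text{const}+o(1)$ for $k\ge A/\varepsilon$. Thus $h$ is the usual rescaled particle count, and the disorder enters the limit only through $\alpha$. In Example 1, the asymmetry that governs the limit is $\mathbb E\,\omega_1-1$ rather than $\mathbb E\log\omega_1$. The two differ at leading order when the disorder has size $\sqrt\varepsilon$.
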